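\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Tb}{\overline T}

\begin{document}
\title[Presentations on the Line and the Circle]{Sharp Presentations of Higman--Thompson Groups on the Line and the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haagerup and Picioroaga presented Thompson's groups $F$, $F'$ and $D$ by one system of relations on generators indexed by consecutive integers. We show that the same relations, with indices read modulo any $n\geq5$, present the lift $\Tb$ of Thompson's group $T$ to the real line. For $n=2,3,4$ they give the fundamental groups of two Brieskorn spheres and a central extension of a group of birational maps of the plane. We extend the presentations on the line and the circle to every arity $p$ and find their exact ranges: at least $2p$ generators on the line and at least $p+3$ on the circle. As an application we compute the Schur multiplier and the least number of defining relations of every Higman--Thompson group $T_{p,n}$ and of its lift.
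\end{abstract}
\maketitle

\section{Introduction}
Thompson's groups $F$ and $T$ consist of the dyadic piecewise linear homeomorphisms of the interval and of the circle. Replacing $2$ by an integer $p\geq2$, and allowing a circle of length $n$, one obtains the Higman--Thompson groups $F_p$ and $T_{p,n}$ (see \cite{Br}). We write $\Tb$ and $\Tb_{p,n}$ for the groups of all lifts to the real line.

In \cite[Theorem 3.1]{HP}, Haagerup and Picioroaga considered generators $(g_i)_{i\in I}$ subject to
\begin{equation}\label{hp}
g_{i-1}g_ig_{i+1}=g_ig_{i+1}g_{i-1}g_i,\qquad [g_i,g_j]=1\ \text{ for non-adjacent } i,j.
\end{equation}
They proved that these relations present $F$ when $I$ is a finite set of at least five consecutive integers, the commutator subgroup $F'$ when $I=\Z$, and an intermediate group $D$ when $I=\mathbb N$.

We show that \eqref{hp} also presents a group acting on the circle: for $I=\Z/n$ with $n\geq5$ the result is always $\Tb$. We identify the groups given by all shorter cycles as well. For $F$, four generators are necessary and sufficient. Our main result, Theorem \ref{main}, treats all arities at once. We give a $p$-ary form of \eqref{hp} and determine exactly which intervals and cycles $I$ yield a presentation of the corresponding group of homeomorphisms. The condition is $|I|\geq2p$ for intervals and $|I|\geq p+3$ for cycles. Sufficiency for intervals is an adaptation of the argument of \cite{HP}, and other finite presentations of $F_p$ are classical \cite{Br,BS}. The main work lies in the cyclic case and in the two lower bounds.

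Many presentations of the circle groups are known. The one of $T$ in \cite{CFP} has three generators and six relations. Those of Lochak and Schneps \cite{LS} and of Usnich \cite{Us} have two generators and five relations. Belk, Hyde and Matucci \cite{BHM}, who showed that $\Tb$ contains $\Q$, present $\Tb$ with two generators and four relations. The work closest to our method is that of Genevois, Lonjou and Urech \cite[Corollary 3.21]{GLU}. They present $T_{p,n}$ by five or six rotations subject to ``square relations'', and relations of this kind are our starting point. Groups generated by chains and rings of homeomorphisms are studied in \cite{KKL,Ka}.

Our lower bounds come from second homology. Ghys and Sergiescu \cite{GS} proved that $H_2(T)\cong\Z^2$, and we use variants of their discrete Godbillon--Vey cocycle. This also lets us compute $H_2(T_{p,n})$ and $H_2(\Tb_{p,n})$ for all $p$ and $n$, and present these groups with the least possible numbers of generators and relations (Theorem \ref{minimal}). For instance, $\Tb$ needs exactly three relations and $T$ exactly four.

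Section 2 sets up the groups, the presentation by rotations and the cocycles. Section 3 contains the main theorem. Minimal presentations, short cycles and other index graphs are treated in Section 4.

\section{Background}
\subsection{Higman--Thompson Groups}
Throughout, $p\geq2$, $q=p-1$ and $A=\Z[1/p]$. Residues of elements of $A$ are taken in $A/qA=\Z/q$. Maps are composed from right to left.

Let $\mathcal P$ be the group of increasing piecewise linear homeomorphisms of $\R$ with a locally finite set of breakpoints, all in $A$, and with pieces $x\mapsto p^kx+b$, where $k\in\Z$ and $b\in A$. Put $\tau(x)=x+1$. Since $p\equiv1$, the residue $\theta(f)$ of $f(x)-x$ does not depend on $x\in A$. This defines a homomorphism $\theta:\mathcal P\to\Z/q$ with $\theta(\tau)=1$.

\begin{definition}
For $n\geq1$, let $\Tb_{p,n}$ be the centralizer of $\tau^n$ in $\mathcal P$. Put
$$T_{p,n}=\Tb_{p,n}/\langle\tau^n\rangle,\qquad P(\Z/n)=\Tb_{p,n}\cap\ker\theta.$$
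For a non-empty set $I$ of consecutive integers, let $P(I)$ be the group of all $f\in\mathcal P$ supported in a compact subset of $\bigcup_{i\in I}[i,i+2]$.
\end{definition}

Thus $P(\Z/n)$ has index $q$ in $\Tb_{p,n}$. For $p=2$ we have $T=T_{2,1}$, $\Tb=\Tb_{2,1}$, $P(\Z)\cong F'$ and $P(\mathbb N)\cong D$; see \cite{HP} for the last two.

For $i\in\Z$ let $y_i\in\mathcal P$ be the identity on $(-\infty,i]$, have slope $1/p$ on $[i,i+p]$, and equal $x\mapsto x-q$ on $[i+p,\infty)$. Then $y_jy_i=y_iy_{j+q}$ for $i<j$. We use the following standard facts from \cite[Section 4]{Br}.

\begin{proposition}\label{Fp}
The assignment $x_i\mapsto y_i$ identifies
$$F_p=\langle x_0,x_1,\dots\mid x_jx_i=x_ix_{j+q},\ i<j\rangle$$
with the group of all $f\in\mathcal P$ which are the identity on $(-\infty,0]$ and a translation by an element of $q\Z$ near $+\infty$. The group $F_p$ is generated by $x_0,\dots,x_{p-1}$, its abelianization is $\Z^p$, and all its proper quotients are abelian.
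\end{proposition}

Put $\gamma_i=y_iy_{i+1}^{-1}$. This map is supported in $[i,i+2]$, and has slopes $1/p$, $1$, $p$ on the three intervals
\begin{equation}\label{slopes}
[i,i+1],\qquad[i+1,i+2-1/p],\qquad[i+2-1/p,i+2].
\end{equation}

\begin{remark}\label{phi}
Let $m\geq1$. Define $\phi:[0,\infty)\to[0,m+1)$ to be the identity on $[0,m]$, to have slope $1/p$ on $[m,m+q]$, and to satisfy
$$m+1-\phi(x+q)=(m+1-\phi(x))/p\qquad(x\geq m).$$
It conjugates translation by $-q$ near $+\infty$ to the homothety of ratio $p$ at $m+1$. Hence $f\mapsto\phi f\phi^{-1}$ is an isomorphism $F_p\to P(\{0,\dots,m-1\})$. It fixes $\gamma_0,\dots,\gamma_{m-2}$, and comparison with \eqref{slopes} shows that it sends $y_{m-1}$ to $\gamma_{m-1}$. It therefore sends $y_i$ to $\gamma_i\cdots\gamma_{m-1}$ for $0\leq i<m$.
\end{remark}

\subsection{Rotations}
For $k\geq1$ and $i\in\Z$, let $s_{i,k}\in\mathcal P$ agree with $y_i$ on $[i,i+k+q]$ and satisfy $s_{i,k}\tau^{k+q}=\tau^ks_{i,k}$. It then agrees with $y_i$ on $[i-k+1,i+k+q]$, and
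\begin{equation}\label{srel}
s_{i,k}=\tau^is_{0,k}\tau^{-i},\qquad s_{j,k}\,s_{i,k+q}=s_{i,k}\,s_{j+q,k+q}\quad(i<j<i+k).
\end{equation}
Indeed, on the period $[i,i+k+2q]$ the second identity is $y_jy_i=y_iy_{j+q}$. Conjugation by $s_{0,n}$ gives
\begin{equation}\label{period}
\Tb_{p,n+q}\cong\Tb_{p,n},\qquad T_{p,n+q}\cong T_{p,n}.
\end{equation}

Fix $n$. For $l\geq0$ put
$$k_l=n+lq,\qquad \sigma_l=s_{0,k_0}\cdots s_{0,k_{l-1}},\qquad\rho_l=\sigma_l\tau\sigma_l^{-1}.$$
Then $\rho_0=\tau$ and $\rho_l^{k_l}=\tau^n$, so $\rho_l\in\Tb_{p,n}$. For $n\geq2$, the element $\bar\gamma_i=s_{i,n}s_{i+1,n}^{-1}$ of $P(\Z/n)$ agrees with $\gamma_i$ on $[i,i+n]$ and depends only on $i$ modulo $n$. We have
\begin{equation}\label{gbar}
\bar\gamma_0=\rho_1\rho_0^{-1},\qquad\tau\bar\gamma_i\tau^{-1}=\bar\gamma_{i+1},\qquad\bar\gamma_0\bar\gamma_1\cdots\bar\gamma_{n+q-1}=\tau^{-q}.
\end{equation}

The next proposition is an infinite version, for the lift, of the presentation by rotations and squares in \cite{GLU}. We prove it by the usual argument with pairs of subdivisions.

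\begin{proposition}\label{rot}
Via $r_l\mapsto\rho_l$, the group $\Tb_{p,n}$ is presented by generators $(r_l)_{l\geq0}$ and relations
\begin{equation}\label{squares}
r_l^{k_l}=r_{l+1}^{k_{l+1}},\qquad r_{l+2}^{a+q}=e_l(a)\quad(0<a<k_l),
\end{equation}
where $e_l(a)=r_{l+1}^a\,r_l^{-a}\,r_{l+1}^{a+q}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group so presented, and put $c_{l,i}=r_l^ir_{l+1}^{-i}$. The second relation says $c_{l,a}=c_{l+1,a+q}$. Since $\rho_l^i\rho_{l+1}^{-i}=\sigma_ls_{i,k_l}\sigma_{l+1}^{-1}$, it holds for the $\rho_l$ by \eqref{srel}. So we have a homomorphism $\pi:\Gamma\to\Tb_{p,n}$. The relations \eqref{squares} give directly
\begin{gather}
r_l^mc_{l,i}=c_{l,i+m}r_{l+1}^m,\qquad c_{l,i+k_l}=c_{l,i}r_{l+1}^q,\label{c1}\\
c_{l,j}c_{l+1,i}=c_{l,i}c_{l+1,j+q}\qquad(i<j<i+k_l).\label{c2}
\end{gather}

Start with the partition of $\R$ into unit intervals. A \emph{cut} divides one piece, and its translates by $n\Z$, into $p$ equal parts. A \emph{subdivision of level $l$} is the result of $l$ cuts. We number its pieces consecutively, with piece $0$ starting at $0$. If $S$ is obtained by cutting the pieces numbered $i_0,\dots,i_{l-1}$, where $0\leq i_j<k_j$, put
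$$\sigma_S=s_{i_0,k_0}\cdots s_{i_{l-1},k_{l-1}},\qquad c_S=c_{0,i_0}\cdots c_{l-1,i_{l-1}}.$$
Then $\sigma_S$ maps $[i,i+1]$ affinely onto piece $i$ of $S$. Two sequences of cuts producing $S$ differ by exchanges of consecutive cuts in disjoint pieces. By \eqref{c2}, $c_S$ depends only on $S$.

Any $f\in\Tb_{p,n}$ maps a sufficiently fine subdivision $S'$, affinely on each piece, onto a subdivision $S$ of the same level $l$. Thus $f=\sigma_S\tau^m\sigma_{S'}^{-1}$, where $S$ and $m$ are determined by $f$ and $S'$. Put
$$\Psi(f)=c_S\,r_l^m\,c_{S'}^{-1},$$
so that $\pi\Psi(f)=f$. For $0\leq i<k_l$, write $i+m=j+dk_l$ with $0\leq j<k_l$. By \eqref{c1},
$$r_l^m=c_{l,j}\,r_{l+1}^{m+dq}\,c_{l,i}^{-1}.$$
So $\Psi(f)$ is unchanged when we cut piece $i$ of $S'$ and its image in $S$. Any two subdivisions have a common refinement, hence $\Psi$ is well defined. It is multiplicative, since for a product $fg$ we can take the range subdivision of $g$ to be the domain subdivision of $f$. Finally $\Psi(\rho_l)=r_l$, because $c_{j,0}=1$ for all $j$. Thus $\Psi=\pi^{-1}$.
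\end{proof}

\subsection{Second Homology}\label{homology}
For a group $\Lambda=\mathcal F/\mathcal R$ with $\mathcal F$ free, Hopf's formula is the exact sequence
\begin{equation}\label{hopf}
0\to H_2(\Lambda)\to\mathcal R/[\mathcal F,\mathcal R]\to\mathcal F^{\rm ab}\to\Lambda^{\rm ab}\to0
\end{equation}
(see \cite[II.5]{Br2}). The abelian group $\mathcal R/[\mathcal F,\mathcal R]$ is generated by the defining relators. Commuting elements $f,g\in\Lambda$ determine a class $f\wedge g\in H_2(\Lambda)$, represented up to sign by the commutator of their lifts to $\mathcal F$. A $2$-cocycle $\omega$ takes the value $\omega(f,g)-\omega(g,f)$ on this class.

Let $\Lambda$ be either $P(\{0,\dots,m-1\})$ acting on $X=A\cap[0,m+1]$, or $T_{p,n}$ acting on $X=A/n\Z$. For a step function $\xi$ with finitely many jumps, all in $X$, let $\xi_\pm$ be its one-sided limits and put $J\xi=\xi_+-\xi_-$. For $f\in\Lambda$ put $D_f=\log_pf'$. By \eqref{slopes},
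\begin{equation}\label{jumps}
JD_{\gamma_i}=-\delta_i+\delta_{i+1}+\delta_{i+2-1/p}-\delta_{i+2}.
\end{equation}
Note that the two middle points have the same residue.

Let $K:X\times X\to\Q$ and $\kappa:X\to\Q$ be $\Lambda$-invariant, with $K$ antisymmetric. Define
$$B(\xi,\eta)=\sum_{x,y\in X}K(x,y)\,J\xi(x)\,J\eta(y)+\sum_{x\in X}\kappa(x)\bigl(\xi_+(x)\eta_-(x)-\xi_-(x)\eta_+(x)\bigr).$$
Both sums are finite. For constant $\kappa$, the second sum gives the discrete Godbillon--Vey cocycle of \cite{GS}.

\begin{lemma}\label{cocycle}
There is a homomorphism $\Omega:H_2(\Lambda)\to\Q$, linear in $(K,\kappa)$, such that $\Omega(f\wedge g)=B(D_f,D_g)$ whenever $f$ and $g$ are supported in intervals with disjoint interiors.
\end{lemma}

\begin{proof}
The form $B$ is bilinear, antisymmetric and $\Lambda$-invariant, and $D_{fg}=D_f\circ g+D_g$. Hence $\omega(f,g)=\frac12B(D_f\circ g,D_g)$ is a $2$-cocycle. Let $\Omega$ be evaluation of $\omega$. For $f,g$ as in the statement we have $D_f\circ g=D_f$ and $D_g\circ f=D_g$, which gives the formula.
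\end{proof}

\section{Main result}
Let $I$ be a non-empty set of consecutive integers, or let $I=\Z/n$. Define $G_p(I)$ by generators $(g_i)_{i\in I}$ and the relations
\begin{gather}
g_ig_{i+1}\cdots g_{i+p}=(g_{i+1}\cdots g_{i+p})(g_i\cdots g_{i+p-1}),\label{R1}\\
[g_i,g_j]=1\qquad(j\neq i,\,i\pm1),\label{R2}
\end{gather}
imposed whenever all the indices belong to $I$. For $p=2$ this is \eqref{hp}. We abbreviate $W(i,j)=g_ig_{i+1}\cdots g_{j-1}$, with $W(i,i)=1$. Then \eqref{R1} reads
$$W(i,i+p+1)=W(i+1,i+p+1)\,W(i,i+p).$$

We need three lemmas about the circle. Fix $n$, and let $\Gamma_L$ be the group generated by $r_0,\dots,r_L$ subject to those relations \eqref{squares} which involve only these letters. By Proposition \ref{rot}, $\Tb_{p,n}$ is the direct limit of the $\Gamma_L$. The element $z=r_0^n$ is a power of every generator, so it is central. It follows that in $\Gamma_{l+1}$
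\begin{equation}\label{sym}
e_l(a)\,e_l(k_l-a)=z.
\end{equation}
The first lemma shows that the direct limit stabilizes early.

\begin{lemma}\label{stable}
Suppose $k=k_l\geq4$. In $\Gamma_{l+2}$ put $w_a=e_{l+1}(a)$, $u=w_2w_1^{-1}$ and $v=w_1u^{-p}$. Then $u$ and $v$ commute, and
\begin{align*}
w_a&=vu^{a+q}\qquad(1\leq a\leq k-2),\\
w_a&=v^2u^{a+q}\qquad(q+2\leq a\leq k+q-1),\\
z&=v^3u^{k+3q}.
\end{align*}
If $k\geq p+3$, then $\Gamma_{l+2}\to\Tb_{p,n}$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $r,s,t$ for $r_l,r_{l+1},r_{l+2}$. Thus $w_a=t^as^{-a}t^{a+q}$, and $t^{c+q}=s^cr^{-c}s^{c+q}$ for $0<c<k$. Let $a,b\geq1$ with $a+b<k$. Using the relation for $c=a+b$ we get
$$w_aw_b=t^a\bigl(s^{-a}t^{a+b+q}s^{-b}\bigr)t^{b+q}=t^a\bigl(s^br^{-a-b}s^{a+q}\bigr)t^{b+q}.$$
Using it for $c=b$ and $c=a$ we get
$$w_{a+b+q}=t^a\bigl(t^{b+q}s^{-a-b-q}t^{a+q}\bigr)t^{b+q}=t^a\bigl(s^br^{-a-b}s^{a+q}\bigr)t^{b+q}.$$
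Hence
$$w_aw_b=w_{a+b+q}\qquad(a,b\geq1,\ a+b<k).$$
In particular $w_1$ and $w_2$ commute, and so do $u$ and $v$. For $1\leq a\leq k-3$ we have $w_1w_{a+1}=w_2w_a$, that is, $w_{a+1}=uw_a$. This proves the first formula. The second follows from $w_a=w_1w_{a-q-1}$. The third follows from $z=w_1w_{k+q-1}$, which is a case of \eqref{sym}.

The group $\Gamma_{l+3}$ is obtained from $\Gamma_{l+2}$ by adjoining $r_{l+3}$ with the relations
\begin{equation}\label{next}
r_{l+3}^{k+3q}=z,\qquad r_{l+3}^{a+q}=w_a\quad(0<a<k+q).
\end{equation}
They force $r_{l+3}=u$. Suppose $k\geq p+3=q+4$. Then both formulas for $w_a$ apply to $a=q+2$, so $v=1$. Consequently $u$ already satisfies \eqref{next} in $\Gamma_{l+2}$, and $\Gamma_{l+2}\to\Gamma_{l+3}$ is an isomorphism. The same holds at all higher levels.
\end{proof}

For $n\geq2$, let $\widehat G$ be obtained from $G=G_p(\Z/n)$ by adjoining a generator $t$ and the relations
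\begin{equation}\label{hat}
tg_it^{-1}=g_{i+1}\quad(i\in\Z/n),\qquad W(0,n+q)\,t^q=1.
\end{equation}
Substitute $g_i=t^ig_0t^{-i}$, so that $(g_0t)^a=W(0,a)t^a$. Then \eqref{hat} becomes $[t^n,g_0]=1$ and $(g_0t)^{n+q}=t^n$, and the second of these implies the first. Therefore
\begin{equation}\label{two}
\widehat G=\bigl\langle t,g_0\bigm|(g_0t)^{n+q}=t^n,\ \text{\eqref{R1} for }i=0,\ [g_0,g_d]=1\ (2\leq d\leq n/2)\bigr\rangle.
\end{equation}

\begin{lemma}\label{ring}
Let $n\geq p+2$.\\
i) $G$ embeds in $\widehat G$ as a subgroup of index $q$.\\
ii) There is an isomorphism $\Gamma_2\to\widehat G$ with $r_0\mapsto t$ and $r_1\mapsto g_0t$.
\end{lemma}

\begin{proof}
i) Put $\Delta_i=W(i,i+n+q)\in G$. We apply \eqref{R1} for $i=0$, then \eqref{R2}, then \eqref{R1} for $i=-1$:
\begin{align*}
\Delta_0&=W(0,p+1)\,W(p+1,n-1)\,W(-1,p-1)\\
&=W(1,p+1)\,W(0,p)\,W(p+1,n-1)\,W(-1,p-1)\\
&=W(1,n-1)\,W(0,p)\,W(-1,p-1)\\
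&=W(1,n-1)\,W(-1,p)=\Delta_1.
\end{align*}
By cyclic symmetry all the $\Delta_i$ equal one element $\Delta$. The identity $g_i\Delta_{i+1}=\Delta_ig_{i+q}$ now gives $\Delta^{-1}g_i\Delta=g_{i+q}$. Form $G\rtimes\langle t\rangle$, where $t$ has infinite order and acts by the shift. In this group $\Delta t^q$ is central, and the subgroup it generates meets $G$ trivially. The quotient by this subgroup is $\widehat G$, which proves i).

ii) The substitution preceding \eqref{two} identifies $\Gamma_1$ with the group generated by $t$ and $(g_i)_{i\in\Z/n}$ subject to \eqref{hat} alone. In it $e_0(a)=W(0,a)r_1^{a+q}$. For $1\leq a\leq n-2$ put $u_a=e_0(a+1)e_0(a)^{-1}$. Then
\begin{equation}\label{ua}
u_a=W(0,a+1)\,r_1\,W(0,a)^{-1}=g_0\,(g_1\cdots g_a)\,g_0\,(g_1\cdots g_a)^{-1}\,t.
\end{equation}
The relations $r_2^{a+q}=e_0(a)$, $0<a<n$, imply $r_2^{n+2q}=z$ by \eqref{sym}. They are equivalent to
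$$r_2=u_1=u_2=\dots=u_{n-2},\qquad r_2^p=g_0r_1^p.$$
The first equation eliminates $r_2$. By \eqref{ua}, the equation $u_{a-1}=u_a$ says $[g_0,g_a]=1$. For $2\leq a\leq n-2$, these and their conjugates by powers of $t$ are exactly \eqref{R2}. Granting them, and using $p\leq n-2$, we have a telescoping product
$$r_2^p=u_pu_{p-1}\cdots u_1=W(0,p+1)\,r_1^p\,g_0^{-1}.$$
So the last equation says $W(1,p+1)r_1^p=r_1^pg_0$. Since $r_1^p=W(0,p)t^p$, this is \eqref{R1} for $i=0$.
\end{proof}

The lower bounds for the circle involve the number
$$h=h(p,n)=\Bigl\lceil\frac{n+q}2\Bigr\rceil-\Bigl\lfloor\frac n2\Bigr\rfloor=
\begin{cases}p/2,&p\text{ even},\\ (p-1)/2,&p\text{ odd},\ n\text{ even},\\ (p+1)/2,&p\text{ odd},\ n\text{ odd}.\end{cases}$$

\begin{lemma}\label{rank}
For every $n\geq1$ the abelianization of $\Tb_{p,n}$ is finite, and
$$\operatorname{rank}H_2(\Tb_{p,n})\geq h,\qquad\operatorname{rank}H_2(T_{p,n})\geq h+1.$$
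\end{lemma}

\begin{proof}
By \eqref{period}, and since $h(p,n+q)=h(p,n)$, we may assume $n\geq q+5$. Lemmas \ref{stable} and \ref{ring} then give $\Tb_{p,n}\cong\widehat G$. In the abelianization all $g_i$ equal one element $g$, with $qg=0$ and $(n+q)g+qt=0$. So the abelianization is finite.

Consider the functions $\chi:\Z/q\to\Q$ with $\chi(n-a)=-\chi(a)$. Such a function is freely determined by its values at the integers strictly between $n/2$ and $(n+q)/2$. These functions thus form a space of dimension $h-1$. For distinct $x,y\in A/n\Z$, let $K(x,y)$ be the value of $\chi$ at the residue of the length of the positive arc from $x$ to $y$. Put $K(x,x)=0$. Then $K$ is antisymmetric, and it is $T_{p,n}$-invariant because all slopes have residue $1$. Let $\kappa$ be a constant. Lemma \ref{cocycle} associates a functional $\Omega$ on $H_2(T_{p,n})$ to each pair $(\chi,\kappa)$, and these pairs form a space of dimension $h$.

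Suppose $\Omega$ vanishes on the image of $H_2(\Tb_{p,n})$. For $3\leq d\leq n-3$, formula \eqref{jumps} gives
$$0=\Omega(\bar\gamma_0\wedge\bar\gamma_d)=\chi(d-2)-4\chi(d-1)+6\chi(d)-4\chi(d+1)+\chi(d+2).$$
These $d$ cover all residues modulo $q$. As a function on $\Z$, $\chi$ is therefore a periodic polynomial, hence constant, hence zero. Then $0=\Omega(\bar\gamma_0\wedge\bar\gamma_2)=\kappa$, since the two supports meet only at the point $2$. So the image of $H_2(\Tb_{p,n})$ in $H_2(T_{p,n})$ has rank at least $h$. The second bound follows from the exact sequence of the central extension,
$$H_2(\Tb_{p,n})\to H_2(T_{p,n})\to\Z\to H_1(\Tb_{p,n}),$$
whose last term is finite.
\end{proof}

\begin{theorem}\label{main}
Let $p\geq2$.\\
{\bf i)} Let $I=\{0,\dots,m-1\}$. If $m\geq2p$, then $g_i\mapsto\gamma_i$ extends to an isomorphism $G_p(I)\to P(I)\cong F_p$. If $m<2p$, then $G_p(I)$ is not isomorphic to $F_p$.\\
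{\bf ii)} If $I$ is an infinite set of consecutive integers, then $g_i\mapsto\gamma_i$ extends to an isomorphism $G_p(I)\to P(I)$.\\
{\bf iii)} Let $n\geq2$. Then $g_i\mapsto\bar\gamma_i$ extends to an isomorphism $G_p(\Z/n)\to P(\Z/n)$ if and only if $n\geq p+3$. In particular $G_2(\Z/n)\cong\Tb$ for all $n\geq5$.
\end{theorem}

\begin{proof}
{\bf i)} The $\gamma_i$ satisfy \eqref{R2} because of their supports. The product $\gamma_i\cdots\gamma_{i+p-1}=y_iy_{i+p}^{-1}$ commutes with $y_{i+p+1}$ for the same reason. Therefore
$$(y_{i+1}y_{i+p+1}^{-1})(y_iy_{i+p}^{-1})=y_{i+1}y_iy_{i+p}^{-1}y_{i+p+1}^{-1}=y_iy_{i+p+1}^{-1},$$
which is \eqref{R1}. We obtain a homomorphism $\pi:G_p(I)\to P(I)$.

\emph{Suppose $m\geq2p$.} In $G_p(I)$ put $x_i=W(i,m)$ for $0\leq i<m$, and recursively $x_j=x_0^{-1}x_{j-q}x_0$ for $j\geq m$. Put $d_i=x_ix_{i+1}^{-1}$, so that $d_i=g_i$ for $i\leq m-2$. If $i+p<m$, then \eqref{R2} and \eqref{R1} give
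\begin{equation}\label{adj}
x_{i+1}x_i=W(i+1,i+p+1)\,W(i,i+p)\,W(i+p+1,m)\,x_{i+p}=x_ix_{i+p}.
\end{equation}
For $j\geq1$ let $C(j)$ be the statement that $x_j$ commutes with $d_0,\dots,d_{j-2}$. It says that $x_i^{-1}x_jx_i$ is the same for all $i<j$. When it holds, the common value is $x_{j+q}$: by \eqref{adj} if $j+q<m$, and by definition otherwise.

By \eqref{R2}, $C(j)$ holds for $j<m$. Let $j\geq m\geq2q+2$, assume $C(j')$ for all $j'<j$, and let $i\leq j-2$. We show that $d_i$ commutes with $x_j$.
\begin{itemize}
\item If $i<q$, then $i\leq j-q-3$. So $d_i$ commutes with each factor of $x_j=x_{j-q-1}^{-1}x_{j-q}x_{j-q-1}$.
\item If $i>q$, then $d_i$ and $x_j$ are the conjugates by $x_0$ of the commuting elements $d_{i-q}$ and $x_{j-q}$.
\item For $i=q$, note that $x_j=x_1^{-1}x_{j-q}x_1$ commutes with
$$x_1^{-1}d_0x_1=x_1^{-1}x_0=x_0x_p^{-1}=d_0d_1\cdots d_q.$$
By the first case it commutes with $d_q$.
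\end{itemize}
So the $x_i$ satisfy the relations of $F_p$, and they define a surjection $F_p\to G_p(I)$. Its composite with $\pi$ is the isomorphism of Remark \ref{phi}. Hence $\pi$ is an isomorphism.

\emph{Suppose $m<2p$,} that is, $m\leq2q+1$. The exponent vectors of the relators \eqref{R1} are, up to sign, the indicator vectors of the sets $\{i+1,\dots,i+q\}$. They are linearly independent. If $\pi$ were an isomorphism, \eqref{hopf} would therefore show that $H_2(P(I))$ is generated by the classes
\begin{equation}\label{tori}
\gamma_i\wedge\gamma_j,\qquad 0\leq i,\quad i+2\leq j\leq m-1.
\end{equation}
We construct a non-zero functional which vanishes on all of them.

Put $\alpha(0)=0$, and for positive $x\in A$ let $\alpha(x)\in\{1,\dots,q\}$ represent the residue of $x$. Put $\beta(x)=\alpha(m+1-x)$. Both functions are $P(I)$-invariant on $X=A\cap[0,m+1]$. Let $\varepsilon=1$ if $m=2q+1$, and $\varepsilon=0$ otherwise. Let $\Omega$ be given by Lemma \ref{cocycle} for
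$$K(x,y)=\alpha(x)\beta(y)\quad(x<y),\qquad\kappa(x)=\alpha(x)\beta(x)-\varepsilon q^2\,\mathbf 1_{x\equiv1},$$
where $K$ is extended antisymmetrically. Write
$$\lambda(f)=\sum_x\alpha(x)JD_f(x),\qquad\mu(f)=\sum_x\beta(x)JD_f(x).$$
The supports of $\gamma_i$ and $\gamma_j$ in \eqref{tori} meet only if $j=i+2$, and then only at the point $j$. In that case the first sum in $B$ equals $\lambda(\gamma_i)\mu(\gamma_j)-\alpha(j)\beta(j)$, and the second equals $\kappa(j)$. So in all cases
\begin{equation}\label{value}
\Omega(\gamma_i\wedge\gamma_j)=\lambda(\gamma_i)\mu(\gamma_j)-\varepsilon q^2\,\mathbf 1_{j=i+2}\,\mathbf 1_{j\equiv1}.
\end{equation}
By \eqref{jumps}, $\lambda(\gamma_i)=-\alpha(i)+2\alpha(i+1)-\alpha(i+2)$. This is $0$ for $0\leq i\leq q-2$, and $q$ for $i=q-1$. Also $\mu(\gamma_j)=\lambda(\gamma_{m-1-j})$. The first term of \eqref{value} can thus be non-zero only if $i\geq q-1$ and $j\leq m-q$. This forces $m=2q+1$ and $(i,j)=(q-1,q+1)$, and the term is then $q^2$. Since $2\leq j\leq2q$, the second term is non-zero in exactly the same case. Hence $\Omega$ vanishes on \eqref{tori}.

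Now let $f(x)=p^{-2}\gamma_{q-1}(p^2x)$, which is supported in $[0,1/p]$. Let $g$ be its conjugate by the reflection $x\mapsto m+1-x$. Both lie in $P(I)$, their supports are disjoint, and
$$\Omega(f\wedge g)=\lambda(f)\mu(g)=-q^2\neq0.$$
So $\pi$ is not an isomorphism.

If $p\leq m<2p$, then $\pi$ is onto by Proposition \ref{Fp} and Remark \ref{phi}. Thus $G_p(I)$ has a non-abelian proper quotient, which $F_p$ does not. If $m<p$, then $G_p(I)$ has too few generators to have abelianization $\Z^p$. In both cases $G_p(I)\not\cong F_p$.

{\bf ii)} Exhaust $I$ by finite intervals $I'$ with $|I'|\geq2p$. Then $G_p(I)$ is the direct limit of the $G_p(I')$, and $P(I)$ is the union of the $P(I')$. The claim follows from i) after translating the indices.

{\bf iii)} \emph{Suppose $n\geq p+3$.} Lemmas \ref{stable} and \ref{ring} give $\widehat G\cong\Gamma_2\cong\Tb_{p,n}$. By \eqref{gbar}, this isomorphism sends $t$ to $\tau$ and $g_i$ to $\bar\gamma_i$. It maps $G$ isomorphically onto a subgroup of index $q$ contained in $P(\Z/n)$. Since $P(\Z/n)$ also has index $q$, the two coincide.

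\emph{Conversely,} suppose $g_i\mapsto\bar\gamma_i$ extends to an isomorphism $G\to P(\Z/n)$. The quotient $\Tb_{p,n}/P(\Z/n)$ is cyclic of order $q$, generated by $\tau$. By \eqref{gbar}, $\Tb_{p,n}$ is then isomorphic to $\widehat G$, so it has the presentation \eqref{two}. Write this presentation as $\mathcal F/\mathcal R$. By \eqref{hopf} and Lemma \ref{rank}, the group $\mathcal R/[\mathcal F,\mathcal R]$ has rank at least $h+2$.

If $n=2d$, the relator $R=[g_0,t^dg_0t^{-d}]$ does not contribute to this rank. Indeed, $t^ng_0t^{-n}$ differs from $g_0$ by an element of $\mathcal R$, which is central modulo $[\mathcal F,\mathcal R]$. Modulo $[\mathcal F,\mathcal R]$ we therefore have
$$R=t^dRt^{-d}=[t^dg_0t^{-d},g_0]=R^{-1}.$$
Apart from the commutators, \eqref{two} has two relators. So there are at least $h\geq1$ integers $d$ with $2\leq d<n/2$, that is,
$$\Bigl\lceil\frac n2\Bigr\rceil-2\geq\Bigl\lceil\frac{n+q}2\Bigr\rceil-\Bigl\lfloor\frac n2\Bigr\rfloor.$$
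This gives $n-2\geq(n+q)/2$, and hence $n\geq q+4=p+3$.
\end{proof}

\section{Applications}

\begin{theorem}\label{minimal}
Let $p\geq2$, $n\geq1$ and $h=h(p,n)$. Then
$$H_2(\Tb_{p,n})\cong\Z^h,\qquad H_2(T_{p,n})\cong\Z^{h+1}.$$
The group $\Tb_{p,n}$ has a presentation with two generators and $h+2$ relations, and $T_{p,n}$ has one with two generators and $h+3$ relations. Neither group has a presentation with fewer relations, on any set of generators.
\end{theorem}

\begin{proof}
By \eqref{period} we may assume $4\leq n\leq q+3$. Then $k_1\geq p+3$, so $\Tb_{p,n}\cong\Gamma_3$ by Lemma \ref{stable}.

We first present $\Gamma_2$. Keep $r_0^n=r_1^{n+q}$ and the relations $r_2^{a+q}=e_0(a)$ for $1\leq a\leq\lceil n/2\rceil$. By \eqref{sym}, the product of those for $a=\lfloor n/2\rfloor$ and $a=\lceil n/2\rceil$ gives $r_2^{n+2q}=z$. The relations for larger $a$ then follow from \eqref{sym}. Given the relation for $a=1$, the one for $a=2$ is equivalent to $r_2=e_0(2)e_0(1)^{-1}$, which eliminates $r_2$. Thus $\Gamma_2$ has two generators and $\lceil n/2\rceil$ relations.

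Now use the notation of Lemma \ref{stable} with $l=0$. The group $\Gamma_3$ is the quotient of $\Gamma_2$ by \eqref{next} with $r_3=u$. By that lemma and \eqref{sym}, these relations are equivalent to
$$v=1,\qquad w_a=u^{a+q}\quad\bigl(n-1\leq a\leq(n+q)/2\bigr).$$
If $n+q=2c$ is even, then $n\leq q+2$, so $c\geq n-1$. In this case we replace the two relations $v=1$ and $w_c=u^{c+q}$ by the single relation
$$w_c=vu^{c+q}.$$
Nothing is lost: squaring gives $z=v^2u^{n+3q}$ by \eqref{sym}, while $z=v^3u^{n+3q}$ holds in $\Gamma_2$, so $v=1$. For either parity we have added $1+\lceil(n+q)/2\rceil-(n-1)$ relations. The total is
$$\Bigl\lceil\frac n2\Bigr\rceil+\Bigl\lceil\frac{n+q}2\Bigr\rceil-n+2=h+2.$$
Adding $z=1$ presents $T_{p,n}$ with $h+3$ relations.

Both groups have finite abelianization. By \eqref{hopf}, if such a group has a presentation with $a$ generators and $b$ relations, then its second homology is generated by $b-a$ elements. So $H_2(\Tb_{p,n})$ and $H_2(T_{p,n})$ are generated by $h$ and $h+1$ elements respectively. By Lemma \ref{rank} they are free abelian of these ranks. Since neither group is cyclic, every presentation has $a\geq2$, and the same observation gives the lower bounds on $b$.
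\end{proof}

\begin{example}
For $p=2$ and $n=5$ the presentation \eqref{two} is already minimal. With $a=t$ and $b=g_0t$ it gives
\begin{align*}
\Tb&=\langle a,b\mid a^5=b^6,\ \ b^3=ab^2a^{-3}b^2a,\ \ [ba^{-1},a^2ba^{-3}]=1\rangle,\\
T&=\langle a,b\mid a^5=1,\ \ b^6=1,\ \ b^3=(ab^2a)^2,\ \ [ba^{-1},a^2ba^2]=1\rangle.
\end{align*}
For $T$ itself, four relations can also be extracted from the presentation in the appendix of \cite{Us}. Given $\mathsf I^4=1$, its relations $\mathsf C^3=1$ and $[\mathsf C,\mathsf I^2]=1$ are together equivalent to $\mathsf I^2\mathsf C\mathsf I^2=\mathsf C^{-2}$.
\end{example}

We return to the original relations \eqref{hp} and identify the groups below the threshold. The group $G_2(\Z/1)$ is trivial. Let $\mathcal H$ be the group of birational maps of $\mathbb C^2$ generated by the monomial action of $SL_2(\Z)$ and the map $(x,y)\mapsto(y,(y+1)/x)$. Blanc \cite[Theorem 2]{Bl}, confirming a conjecture of Usnich \cite{Us}, proved that
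\begin{equation}\label{blanc}
\mathcal H\cong\langle\mathsf I,\mathsf C,\mathsf P\mid\mathsf I^4=\mathsf C^3=[\mathsf C,\mathsf I^2]=\mathsf P^5=1,\ \mathsf{PCP}=\mathsf I\rangle.
\end{equation}

\begin{theorem}\label{short}
i) For $n=2,3$,
$$G_2(\Z/n)\cong\langle U,V,x\mid U^2=V^3=x^{2n+1}=UVx\rangle.$$
These are the fundamental groups of the Brieskorn spheres $\Sigma(2,3,5)$ and $\Sigma(2,3,7)$ {\rm(see \cite{Mi})}.\\
ii) $G_2(\Z/4)$ is a central extension of $\mathcal H$ by $\Z$.\\
iii) $G_2(\Z/n)$ is isomorphic to $\Tb$ if and only if $n\geq5$.
\end{theorem}

\begin{proof}
i) For $n=2$ put $x=g_0g_1$ and $y=g_1g_0$. The relations say $g_0=x^{-1}yx$ and $g_1=y^{-1}xy$, and we use them to eliminate $g_0,g_1$. The definitions of $x,y$ remain, in the form $x=g_0g_1$ and $y=g_0^{-1}xg_0$. The second becomes $xyx=yxy$, and the first then becomes $x^3=yx^2y$.

For $n=3$ put $x=g_0g_1g_2$, $y=g_1g_2g_0$ and $w=g_2g_0g_1$. The relations say $g_0=x^{-1}w$, $g_1=y^{-1}x$ and $g_2=w^{-1}y$. After elimination there remain
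$$x=g_0g_1g_2,\qquad y=g_0^{-1}xg_0=w^{-1}xw,\qquad w=g_1^{-1}yg_1=x^{-1}yx.$$
The third equation eliminates $w$, and the second becomes $xyx=yxy$. Then $w^{-1}y=yx^{-1}$ and $y^{-1}xy=xyx^{-1}$, so the first becomes $x^5=yx^2y$.

In both cases the group is $\langle x,y\mid xyx=yxy,\ (xyx)^2=x^{2n+1}\rangle$. Setting $U=xyx$ and $V=xy$ gives the stated form.

ii) By Lemma \ref{ring}, $G_2(\Z/4)\cong\Gamma_2$. The central element $z$ maps to $\tau^4$, so it has infinite order. By \eqref{sym}, the quotient $\Gamma_2/\langle z\rangle$ is defined by
$$r_0^4=r_1^5=r_2^6=1,\qquad r_2^2=e_0(1),\qquad r_2^3=e_0(2).$$
The relation $e_0(2)^2=1$ follows from $r_0^4=r_1^5=1$. Since $\Z/6=\Z/3\times\Z/2$, eliminating $r_2$ leaves
$$r_0^4=r_1^5=e_0(1)^3=[e_0(1),e_0(2)]=1.$$
Put $\mathsf P=r_1$, $\mathsf I=r_0^{-1}$ and $\mathsf C=\mathsf P^{-1}\mathsf I\mathsf P^{-1}$. Then $e_0(1)=\mathsf P^2\mathsf C\mathsf P^{-2}$ and $e_0(2)=\mathsf P^2\mathsf I^2\mathsf P^{-2}$, and we obtain \eqref{blanc}.

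iii) For $n\leq4$ the group has a presentation with at most two relations, by i) and by the count for $\Gamma_2$ in the proof of Theorem \ref{minimal}. That theorem shows that $\Tb$ needs three. The case $n\geq5$ is Theorem \ref{main}.
\end{proof}

\begin{remark}
For $p\geq3$ and $n\leq p+2$, Theorem \ref{main} shows that the natural assignment is not an isomorphism. We have not identified the abstract groups $G_p(\Z/n)$ in this range.
\end{remark}

Finally, \eqref{hp} makes sense on any oriented graph. Take the vertices as generators, let non-adjacent vertices commute, and impose $abc=bcab$ for each directed path $a\to b\to c$. The next result explains the restriction to lines and cycles.

\begin{proposition}
Consider a connected oriented graph of girth at least $5$, without sources or sinks. Its group is $F'$ if the graph is a bi-infinite line, $\Tb$ if it is a cycle, and trivial otherwise.
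\end{proposition}

\begin{proof}
Lines and cycles are covered by Theorem \ref{main}. In any other such graph some vertex has two outgoing or two incoming edges. Reversing all arrows gives the opposite group, so we may assume $b\to c$ and $b\to c'$ with $c\neq c'$. Choose edges $a\to b$ and $c\to d$.

Write $[a,b]=a^{-1}b^{-1}ab$. Since $a$ commutes with $c$ and $c'$, the relations give $cbc^{-1}=[a,b]=c'bc'^{-1}$. So $c^{-1}c'$ commutes with $b$. It also commutes with $c$, and hence $[b,c]=[b,c']$. The path $b\to c\to d$ now gives $dcd^{-1}=[b,c]=[b,c']$. By the girth assumption $d$ commutes with $b$ and $c'$. Therefore $c=[b,c]$, which means $c=1$.

In a relation $abc=bcab$, if $a=1$ or $c=1$, then $b=1$. As there are no sources or sinks, every neighbour of a trivial generator is trivial. By connectedness the group is trivial.
\end{proof}

\end{document}
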